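\documentclass[aps,amsmath,amssymb,nofootinbib,twocolumn]{revtex4}
\usepackage{tikz}
\def\vev#1{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Inverse seesaw and quintuplet dark matter without new symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a radiative inverse seesaw for the lepton triplets $E\sim(1,3,-1)$ in which no symmetry is imposed beyond the standard model gauge group. The most general renormalizable Lagrangian conserves baryon number and has an exact accidental $\mathbb{Z}_2$. This stabilizes a Majorana quintuplet, without which neutrinos would be massless. The Majorana mass of the triplets arises at two loops and is found in closed form, and we prove that it cannot be generated at one loop by a graph containing an accidentally stable quintuplet. To our knowledge this is the first radiative neutrino mass model in which the minimal dark matter quintuplet is stable by gauge invariance and renormalizability alone. We also compute the graphs with closed Higgs lines, which greatly enhance the light neutrino masses.
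\end{abstract}

\maketitle

\section{Introduction}

The canonical seesaw~\cite{seesaw} accounts for the lightness of the standard model (SM) neutrinos, but places the responsible particles far out of reach. The inverse seesaw~\cite{iss} brings them down to the TeV scale at the price of a tiny Majorana mass. That mass can be a loop effect~\cite{Ma09}, and the loop can contain the dark matter, as it does in other radiative models~\cite{KNT,Ma06}.

Exotic leptons $E\sim(1,3,-1)$~\cite{pheno} are a natural setting for this idea, because gauge invariance forbids their Majorana mass at tree level. Law and McDonald~\cite{LM} used them in two radiative inverse seesaws with stable dark matter. One works at one loop and needs a new gauged U(1). The other works at two loops and needs a global $\mathbb{Z}_4$. In both cases the stability of dark matter goes back to a symmetry added to the SM.

One would like to do without this assumption. The obvious candidate is the minimal dark matter quintuplet $F\sim(1,5,0)$~\cite{MDM}, whose isospin is too large for any renormalizable decay. However, the fields that connect $F$ to neutrinos tend to destabilize it. The original one-loop proposal~\cite{RnuMDM} admits a $\mathbb{Z}_2$-breaking quartic~\cite{critique}, and systematic studies found such couplings in all one-loop completions of the Weinberg operator containing the quintuplet~\cite{nogo,ASW}. The one-loop model of Ref.~\cite{NO1} has no remnant symmetry either. At three loops, one quintuplet model needs an allowed coupling to be tiny or zero~\cite{AMN}, and another needs a separate imposed parity~\cite{CKP}. Reference~\cite{ASW} suggested that the hypercharge freedom of two-loop graphs might help, but the two-loop models later cataloged in Ref.~\cite{SW} impose a $\mathbb{Z}_2$, as does the inverse seesaw with large multiplets in Ref.~\cite{NO2}.

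The one success that we know of is the three-loop model of Ahriche, McDonald, Nasri and Toma~\cite{AMNT}. It gives up the quintuplet in favor of three fermion septuplets and a scalar septuplet. These drive the weak coupling to a Landau pole within about two decades of their mass~\cite{ASW}.

In this work we remove the extra symmetry from the mechanism of Ref.~\cite{LM}, with the quintuplet as the dark matter candidate. Lepton number is broken by a quartic that joins a loop of dark fields to a loop of leptoquarks. Color and isospin then forbid every renormalizable coupling that could make the quintuplet or the proton decay. Neutrino mass first appears at two loops, and the one-loop Landau pole lies four decades above the heaviest new state. As in Ref.~\cite{AMNT}, stability is a property of the renormalizable theory.

Section~\ref{sec:triplets} fixes the notation and shows why one loop is not enough. Section~\ref{sec:model} presents the model, its symmetries and its neutrino masses. We conclude in Sec.~\ref{sec:conc}, and an appendix treats the graphs with closed Higgs lines.

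\section{Exotic triplets and accidental symmetries\label{sec:triplets}}

We use left-handed Weyl fields. The SM fermions are $Q,u^c,d^c,L,e^c$, and the Higgs doublet $\phi$ has $Y=1/2$ and $\vev{\phi^0}=v\simeq174$~GeV. We add two families ($a=1,2$) of
\begin{equation}
E_a\sim(1,3,-1),\qquad E^c_a\sim(1,3,1).
\end{equation}
Isotriplets are written as complex three-vectors. Two useful ones are
\begin{equation}
n=\frac{\tilde\phi^\dagger\vec\sigma\phi}{\sqrt2},\qquad
t_i=\frac{\phi^\dagger\vec\sigma L_i}{\sqrt2},
\end{equation}
with $\tilde\phi=i\sigma_2\phi^*$. The completeness relation for the Pauli matrices gives
\begin{equation}\label{fierz}
n\cdot n=0,\qquad t_i\cdot n=(\phi^\dagger\phi)(\tilde\phi^\dagger L_i).
\end{equation}
In the vacuum $n=v^2e$ with $e=(1,-i,0)/\sqrt2$, and the neutral lepton is $E^0=e\cdot E$.

The terms
\begin{equation}\label{LE}
-\mathcal{L}\supset M_aE^c_a\cdot E_a+(Y_E)_{ia}\,E^c_a\cdot t_i+\text{H.c.}
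\end{equation}
conserve lepton number. If other physics supplies small Majorana masses $\delta_{L,R}$, the mass matrix for $\{\nu,E^{c0},E^0\}$ becomes
\begin{equation}\label{matrix}
\mathcal{M}=\begin{pmatrix}0&m&0\\ m^T&\delta_R&M\\ 0&M&\delta_L\end{pmatrix},\qquad m=Y_Ev.
\end{equation}
For $m\ll M$ the light masses take the inverse seesaw form
\begin{equation}\label{iss}
m_\nu\simeq mM^{-1}\delta_LM^{-1}m^T.
\end{equation}
The lowest-dimension operators that give lepton-number violating entries in $\mathcal{M}$ are
\begin{equation}\label{ops}
LL\phi^2,\qquad LE\phi^3,\qquad EE\phi^4,
\end{equation}
where $E$ stands for either chirality.

Now add any set of scalars and of vector-like or Majorana fermions. By an \emph{accidental parity} we mean an assignment of signs to the multiplets, with the SM fields and $E$ even, that is respected by every gauge-invariant operator of dimension four or less. The following statement extends the obstruction of Refs.~\cite{nogo,ASW} to the inverse seesaw, for multiplets of any size.

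\emph{If a colorless $Y=0$ multiplet with a neutral component is odd under an accidental parity, it appears in no one-particle-irreducible one-loop graph for the operators (\ref{ops}). If no multiplet is larger than a quintuplet, this remains true with any number of extra $\phi^\dagger\phi$ legs.}

To see this, suppose such a graph exists. Its external legs are even and colorless, so all its internal lines are odd and colorless. Label each line by its isospin $j$ and by $y=2Y$. Then $y$ and $j-y/2$ are integers all around the loop. Three facts restrict these lines.

(i) A line with $y=0$ or $|y|=2$ has $j\geq2$. Otherwise it is a singlet or triplet, and it couples linearly to $L\phi$ or $L\phi^\dagger$ (fermion), or to $\phi^\dagger\phi$, $\phi\phi$ or $LL$ (scalar).

(ii) No scalar $s$ has $|y|=1$. For half-integer $j$, the product $ss$ contains every odd isospin up to $2j$. The product $s^\dagger\phi^\dagger$ contains $j\pm1/2$, one of which is odd. Hence the parity-odd quartic $sss^\dagger\phi^\dagger$ exists, as in Ref.~\cite{critique}.

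(iii) No scalar $s$ has $y=0$. By (i) it would have $j\geq2$. Its neighbor $\Phi$ in the loop has $y\neq0$ and isospin at least $j-1\geq j/2$. The parity-odd coupling $s\Phi^\dagger\Phi$ or $s\overline\Phi\Phi$ is then allowed.

The loop consists of a scalar arc and a fermion arc, which meet at the two lepton vertices. Going around it, $y$ rises by one for each external $\phi$, and falls by one at an $L$ and by two at an $E$. Steps along the scalar arc are at most two, so by (ii) and (iii) all scalars have the same sign of $y$. Orient the loop so that they have $y\geq2$.

The fermion arc then starts at $y\geq0$, rises in unit steps, and ends at $y\geq3$. The $Y=0$ multiplet must be its first member $\psi_0$, and the preceding scalar $s$ must have $y=2$. The arc also contains a fermion $\psi_2$ with $y=2$. The isospins of $s$, $\psi_0$ and $\psi_2$ are integers, and by (i) each is at least two. Those of $s$ and $\psi_2$ lie within one unit of that of $\psi_0$. They therefore obey the triangle inequalities, and the Yukawa coupling $s^\dagger\psi_2\psi_0$ is allowed. It is odd, which is a contradiction.

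For the second claim, (i) and (ii) are unchanged. Fact (iii) holds because a $Y=0$ scalar quintuplet has a cubic self-coupling. So the scalars again share one sign of $y$. Fermion doublets and quartets with $|y|=1$ couple linearly to $E\phi$ and cannot be odd. A fermion arc containing $\psi_0$ thus consists of $\psi_0$ alone. The scalars at its two ends then have opposite signs of $y$, which is again a contradiction.

This covers the one-loop entries of $\mathcal{M}$ when only $\phi$ has a vacuum value. We make no claim about models with further vacuum values, or with further neutral leptons that mix with $\nu$.

\section{Radiative inverse seesaw without new symmetries\label{sec:model}}

At one loop the dark fields themselves must absorb the hypercharge of the Higgs legs, and this is what produces the dangerous couplings. At two loops that task can be given to a separate set of fields.

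\subsection{Model with an accidental $\mathbb{Z}_2$}

Besides the triplets, we introduce one Majorana fermion and two scalars ($r=1,2$),
\begin{equation}
F\sim(1,5,0),\qquad S_r\sim(1,5,1),
\end{equation}
together with three colored scalars,
\begin{equation}
X_1\sim(3,3,\tfrac23),\ \ X_2\sim(3,1,\tfrac53),\ \ X_3\sim(3,3,\tfrac83).
\end{equation}
This set is free of anomalies. The second copies of $E$ and $S$ serve only to give mass to a second neutrino. Quintuplets are symmetric traceless $3\times3$ matrices, normalized by $\Tr\,S^\dagger S$. For a triplet $A$, we write $\hat A$ for the antisymmetric matrix with $\hat Aw=A\times w$.

Apart from the SM terms and Eq.~(\ref{LE}), the fermion masses and Yukawa couplings are
\begin{align}
-\mathcal{L}\supset{}&\tfrac12M_F\Tr\,FF+g_{ar}\Tr(FS_r\hat E_a)\nonumber\\
&+g'_{ar}\Tr(FS_r^\dagger\hat E^c_a)+g''_{ir}\,e^c_i\,\Tr(FS_r^\dagger)\nonumber\\
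&+f_{ia}\,d^c_i\,E_a\cdot X_1+\text{H.c.}\label{yuk}
\end{align}
This list is complete. A coupling of $F$ to $\phi$ would need a fermion of isospin $3/2$ or $5/2$. A bilinear that couples to $S$ has isospin two and $|Y|=1$. The bilinears $EE$, $EE^c$, $E^cE^c$ and $FF$ have even $Y$, so it must contain exactly one $F$. Finally, the only color-triplet bilinears with integer isospin and positive hypercharge are
\begin{align}
(d^cE)^\dagger&\sim(3,3,\tfrac23),&(u^cE)^\dagger&\sim(3,3,\tfrac53),\nonumber\\
(u^cF)^\dagger&\sim(3,5,\tfrac23),&d^cd^c&\sim(3,1,\tfrac23),
\end{align}
and only the first matches one of the $X_k$.

Consider next a term in the scalar potential. Isospin requires the Higgs fields to come in pairs. Color requires the $X$ fields to come in pairs $X_k^\dagger X_l$, or in a triple $XXX$ or its conjugate. A triple has $|Y|\geq2$, which no fourth colorless scalar can cancel, so only pairs occur.

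A term odd in $S$ must therefore be linear or cubic in $S$ alone, or be a single $S$ times one pair. The former have odd hypercharge. For the latter, the only pairs with $|Y|=1$ are
\begin{equation}\label{pairs}
\phi\phi,\qquad X_1^\dagger X_2,\qquad X_2^\dagger X_3
\end{equation}
and their conjugates. All have isospin one, so none couples to $S$. Thus \emph{the most general renormalizable Lagrangian is invariant under}
\begin{equation}\label{Z2}
\{F,S_r\}\rightarrow-\{F,S_r\},
\end{equation}
\emph{and it conserves baryon number, with} $B(X_k)=1/3$. No cancellation due to Bose symmetry was used, so this holds for any number of copies of each field.

Every quartic is now a product of two pairs with opposite hypercharge. Those that are not invariant under separate rephasings of $\phi$, $S$ and each $X_k$ are
\begin{align}
V\supset{}&\kappa_1X_2^\dagger(X_1\cdot n)+\kappa_2(X_3^\dagger\cdot n)X_2\nonumber\\
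&+\rho\,(X_2^\dagger X_1)\cdot(X_2^\dagger X_3)\nonumber\\
&+\tfrac12\lambda_{rs}\,X_1^\dagger\cdot\big[S_r^\dagger S_s^\dagger-\tfrac13\Tr(S_r^\dagger S_s^\dagger)\big]\cdot X_3\nonumber\\
&+\tfrac12\lambda'_{rs}\,X_1^\dagger\cdot[S_r^\dagger,S_s^\dagger]\cdot X_3\nonumber\\
&+\tfrac12\lambda''_{rs}\Tr(S_r^\dagger S_s^\dagger)\,X_1^\dagger\cdot X_3+\text{H.c.},\label{pot}
\end{align}
with $\lambda$ and $\lambda''$ symmetric and $\lambda'$ antisymmetric.

There are no cubic terms, and each quartic is bounded by a product of squared norms. Take positive squared masses for $S$ and $X$, and positive couplings such as $|\phi|^2|X|^2$ and $|S|^2|X|^2$ that outweigh the other quartics. The terms containing new scalars then have a non-negative sum. The SM vacuum is the global minimum of the classical potential, and the parity (\ref{Z2}) is unbroken.

Assign lepton number $-1$ to $S_r$ and $X_k$, and zero to $F$. Only the last three terms of Eq.~(\ref{pot}) break it. They are absent if $S$, $X_1$ or $X_3$ is removed. If $F$ or $X_2$ is removed, they can be made invariant by changing the charge of $S$ or $X_3$, respectively. Each of the five kinds of field is thus needed for neutrino mass.\footnote{The fields $F$ and $S$ are those of Ref.~\cite{AMN}, where a charged singlet $h^+$ breaks lepton number but also permits $h^-SSS^\dagger$. The $\kappa_{1,2}$ terms adapt the triplet--singlet coupling of Ref.~\cite{LM}. That one loop of a two-loop graph can carry color, while the other carries dark matter, was noted in Ref.~\cite{SW}.}

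\subsection{Neutrino mass}

Any graph for a Majorana mass contains a vertex $S^\dagger S^\dagger X_1^\dagger X_3$ or its conjugate. The external legs are even and colorless, so the graph contains a closed loop of odd lines and a closed loop of colored lines. No field is both odd and colored, so there are at least two loops. At order $v^4$ the two-loop graph for $\delta_L$ is that of Fig.~\ref{fig}. It is finite and factorizes.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\draw (-2.9,0.9) node[left]{$E_a$} -- (-1.8,0.9) -- node[left]{$F$} (-1.8,-0.9) -- (-2.9,-0.9) node[left]{$E_b$};
\draw[dashed] (-1.8,0.9) -- node[above]{$S_r$} (0,0) -- node[below]{$S_s$} (-1.8,-0.9);
\draw[dashed] (0,0) -- node[above]{$X_1$} (1.8,0.9) -- node[right]{$X_2$} (1.8,-0.9) -- node[below]{$X_3$} (0,0);
\draw[dashed] (2.7,1.3) node[right]{$\phi$} -- (1.8,0.9) -- (2.7,0.7) node[right]{$\phi$};
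\draw[dashed] (2.7,-1.3) node[right]{$\phi$} -- (1.8,-0.9) -- (2.7,-0.7) node[right]{$\phi$};
\node[above] at (-1.8,0.9) {$x$};
\node[below] at (-1.8,-0.9) {$x'$};
\node[above] at (1.8,0.9) {$z$};
\node[below] at (1.8,-0.9) {$z'$};
\fill (0,0) circle (2pt) node[above=3pt]{$\lambda$};
\end{tikzpicture}
\caption{The two-loop graph for $\delta_L$. The left loop is odd under the accidental parity and the right loop is colored. The vertex positions are used in the Appendix.}
\label{fig}
\end{center}
\end{figure}

Both loops involve the positive Euclidean integral
\begin{align}
J(a,b,c)&=\int\!\frac{d^4p}{(2\pi)^4}\frac{1}{(p^2+a)(p^2+b)(p^2+c)}\nonumber\\
&=\frac{ab\ln\frac ab+bc\ln\frac bc+ca\ln\frac ca}{16\pi^2(a-b)(b-c)(a-c)}.
\end{align}
We write $J_X=J(M_{X_1}^2,M_{X_2}^2,M_{X_3}^2)$ and $J_{rs}=J(M_F^2,M_{S_r}^2,M_{S_s}^2)$, working in the mass basis for $S_r$.

The colored loop replaces $X_3\otimes X_1^\dagger$ by $3\kappa_1\kappa_2J_X\,n\otimes n$, where the factor three counts colors. This tensor is symmetric and traceless, so $\lambda'$ and $\lambda''$ drop out. What remains is the mass term
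\begin{equation}
\tfrac12\mu^2_{rs}\,e\cdot S_r^\dagger S_s^\dagger\cdot e,\qquad
\mu^2_{rs}=3\kappa_1\kappa_2\lambda_{rs}v^4J_X.
\end{equation}
For symmetric traceless $U$ and $U'$ it gives the propagator
\begin{equation}
\vev{\Tr(US_r)\,\Tr(U'S_s)}=\frac{-\mu^2_{rs}\;e\cdot UU'\cdot e}{(p^2+M_{S_r}^2)(p^2+M_{S_s}^2)}.
\end{equation}
At the Yukawa vertices $U=\frac12[\hat E,F]$. The isospin part of the $F$ propagator is the projector on symmetric traceless matrices. For any matrix $B$ it acts as
\begin{equation}
FBF\rightarrow\tfrac12(B^T+\Tr B)-\tfrac13B.
\end{equation}
Applying this to the four terms in the product of commutators gives
\begin{equation}
[\hat E,F][\hat E',F]\rightarrow-3\hat E\hat E'-\tfrac12\hat E'\hat E-\tfrac12\Tr(\hat E\hat E').
\end{equation}
Since $e\cdot e=0$ and $e\cdot\hat E\hat E'\cdot e=E^0E'^0$, the isospin factor is
\begin{equation}
e\cdot UU'\cdot e\rightarrow-\tfrac78E^0E'^0.
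\end{equation}
The exchange of $F$ supplies a further factor $-M_F/(p^2+M_F^2)$. We obtain $(\delta_L)_{ab}=\sum_{rs}\delta^{rs}_{ab}$, with
\begin{equation}\label{delta}
\delta^{rs}_{ab}=-\frac{21}{8}\,\kappa_1\kappa_2\,g_{ar}\lambda_{rs}g_{bs}\;v^4M_F\,J_XJ_{rs}.
\end{equation}
The couplings $g'$ generate $\delta_R$, which does not enter Eq.~(\ref{iss}).

Equation (\ref{iss}) is not the whole answer at this order in the couplings. The $\phi^\dagger$ at a $Y_E$ vertex can be joined to a $\phi$ leg of Fig.~\ref{fig}. Graphs of this type are known to matter at the TeV scale~\cite{highd}. In the Appendix we sum all graphs of order $Y_E^2g^2\lambda\kappa_1\kappa_2$, which have two, three or four loops. They multiply each $\delta^{rs}_{ab}$ by a real factor greater than one. For common masses $M_E$ and $M_S$ this is a single number $K$, and
\begin{equation}\label{mnu}
m_\nu=K\,\frac{m\,\delta_L\,m^T}{M_E^2}.
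\end{equation}
If the $X_k$ also share a mass, with $M_E\ll M_X\ll M_F,M_S$, then
\begin{align}
K&\simeq1+10\,\xi\ell+20\,\xi^2(\ell^2+c),\qquad1\leq c\leq3,\label{K}\\
\xi&=\frac{M_E^2}{16\pi^2v^2},\qquad\ell=2+\ln\frac{M_X^2}{M_E^2}.\nonumber
\end{align}
The inverse seesaw form survives, but for TeV-scale triplets most of the mass comes from the graphs with closed Higgs lines.\footnote{Such graphs are also present in the models of Ref.~\cite{LM}. The one with two closed Higgs lines was estimated there, and the one with a single closed Higgs line was not included. Note that $10\,\xi\simeq2$ already at $M_E=1$~TeV.} The couplings $g'$, $g''$, $\lambda'$ and $\lambda''$ give further terms beyond two loops, which we have not computed. We neglect these couplings in the example below. Their values have no bearing on Eq.~(\ref{Z2}).

As an example, take
\begin{equation}\label{bench}
(M_E,M_X,M_F,M_S)=(1.5,\,5,\,13,\,26)\ \text{TeV},
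\end{equation}
with $\kappa_1=\kappa_2=1$ and $g$ equal to the unit matrix. Then
\begin{equation}
J_X=\frac{1}{32\pi^2M_X^2},\qquad J_{rs}=\frac{3-\ln4}{144\pi^2M_F^2},
\end{equation}
so that $\delta_L\simeq-27~\text{eV}\times\lambda$. Also $\xi\simeq0.47$ and $\ell\simeq4.4$, for which Eq.~(\ref{K}) gives $K\simeq110$--$120$. The hierarchies in Eq.~(\ref{bench}) are mild, so we read this as $K\approx10^2$. Writing $Y_E=0.04\,Z$, we have
\begin{equation}\label{fit}
m_\nu\simeq-0.06\ \text{eV}\times\frac{K}{100}\;Z\lambda Z^T.
\end{equation}

One neutrino is massless at this order, and the oscillation data can be reproduced for either ordering. Let $m_\nu$ be the desired matrix and $u$ its unit null vector. This is a column of the lepton mixing matrix, so $|u_\tau|\gtrsim0.2$. Choose
\begin{equation}
Z=\begin{pmatrix}1&0\\0&1\\-u_e/u_\tau&-u_\mu/u_\tau\end{pmatrix}.
\end{equation}
The condition $m_\nu u=0$ is equivalent to $m_\nu=Z\hat mZ^T$, where $\hat m$ is the $e$--$\mu$ block of $m_\nu$. Equation (\ref{fit}) is therefore solved by $\lambda\propto\hat m$. No entry of $\hat m$ exceeds about $0.05$~eV, so $|\lambda_{rs}|\lesssim1$.

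Neutrino masses of the observed size thus arise with order-one quartics and $Y_E$ of a few percent. The mixing parameters $mm^\dagger/M_E^2$ are all below $10^{-3}$. Their $e\mu$ entry vanishes for this $Z$, and with it the leading tree-level $\mu$--$e$ transition.

\subsection{Dark matter and range of validity}

For $M_F<M_S$ the lightest odd state belongs to $F$. Electroweak loops make its neutral component $F^0$ the lightest~\cite{MDM}, so $F^0$ is stable. It is a Majorana fermion with no coupling to the $Z$. The other exotics decay through
\begin{align}
&S\rightarrow F\bar E,\qquad X_3\rightarrow X_2\phi\phi,\qquad X_2\rightarrow X_1\phi\phi,\nonumber\\
&X_1\rightarrow d\bar E,\qquad E\rightarrow L\phi^\dagger,
\end{align}
and no charged or colored relic remains. The coupling $f$ does not enter Eq.~(\ref{delta}), so it can be small enough to make its effects on quark flavor negligible. The doubly charged lepton can be the lightest exotic, along with the rest of its triplet, and its collider signals are those studied in Ref.~\cite{pheno}.

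An isolated quintuplet has the observed thermal abundance at $M_F\simeq13.6$~TeV~\cite{thermal}. An analysis of Fermi data excludes that case as all of the dark matter, for the halo profiles it considers~\cite{Fermi}. Here the quintuplet also annihilates into $E$ and $X$ pairs and may coannihilate with $S$, so its abundance is no longer fixed by $M_F$. We have not computed this abundance, and we leave open whether $F^0$ can be all of the dark matter or only part of it. The neutrino sector does not depend on the precise mass, since $\delta_L\propto1/M_F$ at fixed $M_S/M_F$.

The running of the weak coupling is governed by $d\alpha_2^{-1}/d\ln\mu=-b_2/2\pi$. Adding the contributions of the SM, $E$, $X$, $F$ and $S$ in that order,
\begin{equation}
b_2=-\frac{19}{6}+\frac{16}{3}+4+\frac{20}{3}+\frac{20}{3}=\frac{39}{2}.
\end{equation}
Starting from $\alpha_2^{-1}(M_Z)=29.6$, the thresholds (\ref{bench}) give $\alpha_2^{-1}(M_S)\simeq28$. The one-loop Landau pole is then near $10^4M_S$, or $2\times10^8$~GeV. The hypercharge pole ($b_Y=785/18$) is higher, and QCD stays asymptotically free. For comparison, the septuplet model~\cite{AMNT} has $b_2=373/6$, which puts its one-loop pole about a factor of 30 above a common septuplet mass. These figures refer to gauge couplings. The quartics of large scalar multiplets can become strong earlier~\cite{HKT}.

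Finally, an accidental parity need not be respected by physics above the cutoff. The dimension-five operator $FE\phi\phi$ would make $F^0$ decay, so a completion of the model must not generate such operators at an appreciable level. The same qualification applies to Ref.~\cite{AMNT} and to imposed global symmetries. It does not apply to the remnant of the gauged U(1) in Ref.~\cite{LM}.

\section{Conclusion\label{sec:conc}}

A radiative inverse seesaw with the triplets $E\sim(1,3,-1)$ can have a stable dark matter candidate in its loop without any symmetry being added to the SM. In our model the candidate is the minimal dark matter quintuplet. Both it and the proton are protected for all values of the renormalizable couplings. The Majorana mass of the triplets is given by Eq.~(\ref{delta}). It arises at two loops, the lowest order compatible with an accidentally stable $Y=0$ messenger in the setting of Sec.~\ref{sec:triplets}. With closed Higgs lines included, the observed neutrino masses follow from new states between 1 and 30~TeV. The relic abundance and gamma-ray signal remain to be computed.

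\appendix
\section{}

Here we derive Eqs.~(\ref{mnu}) and (\ref{K}). We work in Euclidean position space and neglect the Higgs mass. Let $D_M$ be the scalar propagator of mass $M$, which is a positive function. Place the $\lambda$ vertex of Fig.~\ref{fig} at the origin. The graph is $\delta^{rs}_{ab}$ times an average $\vev{\cdots}$ over the other four vertices, with the normalized weight
\begin{align}
&\frac{D_{M_F}(x-x')D_{M_{S_r}}(x)D_{M_{S_s}}(x')}{J_{rs}}\nonumber\\
&\qquad\times\frac{D_{M_{X_1}}(z)D_{M_{X_2}}(z-z')D_{M_{X_3}}(z')}{J_X}.
\end{align}

At order $Y_E^2g^2\lambda\kappa_1\kappa_2$ each $E$ leg ends on a $Y_E$ vertex through the mass term of its propagator. For constant external $L$ this amounts to
\begin{equation}
E_a(x)\rightarrow-\frac{(Y_E)_{ia}}{M_a}\int d^4w\,M_a^2D_{M_a}(x-w)\,t_i(w).
\end{equation}
The kernel integrates to one. The $\phi^\dagger$ in $t_i$ either takes its vacuum value or is contracted with one of the four $\phi$ legs. There are no other possibilities at this order. A contraction with a leg at $z$ replaces $v^2$ by an isospin factor times $G_a(x-z)$, where
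\begin{equation}
G_a=M_a^2\,D_{M_a}*D_0=D_0-D_{M_a}>0.
\end{equation}
This function is only logarithmically singular, so all averages below converge.

The $\lambda$ vertex projects both $n(z)\otimes n(z')$ and $t_i\otimes t_j$ onto isospin two. Each projection is totally symmetric in its four doublet indices. Hence the 8 single contractions share one isospin factor, and the 12 double contractions share another.

These factors can be read from the local operator. By Eq.~(\ref{fierz}) it is $(\phi^\dagger\phi)^2P$, where $P=(\tilde\phi^\dagger L_i)(\tilde\phi^\dagger L_j)$ is quadratic in $\phi$ and independent of $\phi^\dagger$. The sum over single contractions is the action of $\Delta=\sum_\alpha\partial^2/\partial\phi_\alpha\partial\phi_\alpha^*$, and
\begin{equation}
\Delta\big[(\phi^\dagger\phi)^kP\big]=k(k+3)(\phi^\dagger\phi)^{k-1}P.
\end{equation}
The single contractions therefore sum to 10. The double contractions, given by $\Delta^2/2$, sum to 20. The individual factors are $5/4$ and $5/3$.

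Write $A=G_a(x-z)$, $A'=G_a(x-z')$, $B=G_b(x'-z)$ and $B'=G_b(x'-z')$. With two $\phi$ legs at each of $z$ and $z'$, we find
\begin{equation}
(m_\nu)_{ij}=\sum_{a,b,r,s}\frac{m_{ia}m_{jb}}{M_aM_b}\,\delta^{rs}_{ab}\,K^{rs}_{ab},
\end{equation}
where
\begin{align}
K^{rs}_{ab}={}&1+\frac{5}{2v^2}\vev{A+A'+B+B'}\nonumber\\
&+\frac{10}{3v^4}\vev{AB+A'B'+2AB'+2A'B}.\label{Kfull}
\end{align}
Every term is positive. This proves that $K^{rs}_{ab}>1$ for any spectrum, and it gives Eq.~(\ref{mnu}) for common $M_E$ and $M_S$.

Now let the $X_k$ be degenerate, with $M_X\ll M_F,M_S$. The points $x$ and $x'$ shrink to the origin, and
\begin{equation}\label{Kcontact}
K=1+\frac{10\vev{G}}{v^2}+\frac{20\vev{G^2}+40\vev{G(z)G(z')}}{3v^4}.
\end{equation}
In terms of the modified Bessel functions $K_0$ and $K_1$,
\begin{equation}
D_M=\frac{MK_1(M|z|)}{4\pi^2|z|},\qquad D_M*D_M=\frac{K_0(M|z|)}{8\pi^2}.
\end{equation}
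So $\zeta=M_X|z|$ has the probability density $2\zeta^2K_0K_1=-\zeta^2(K_0^2)'$. Integrating by parts, and using the standard integral $\int_0^\infty\zeta^{s-1}K_0^2\,d\zeta=2^{s-3}\Gamma(s/2)^4/\Gamma(s)$, gives
\begin{equation}
\big\langle(\zeta^2/4)^q\big\rangle=\frac{(1+q)\,\Gamma(1+q)^4}{\Gamma(2+2q)}.
\end{equation}
The logarithm of this expression is $-(1+2\gamma_E)q+\frac32q^2+\mathcal{O}(q^3)$. Thus $\ln(\zeta^2/4)$ has mean $-1-2\gamma_E$ and variance 3.

For $M_E\ll M_X$ we may use the short-distance form
\begin{equation}
G(z)\simeq\frac{M_E^2}{16\pi^2}\Big[1-2\gamma_E-\ln\frac{M_E^2z^2}{4}\Big],
\end{equation}
which yields
\begin{equation}
\vev{G}\simeq v^2\xi\ell,\qquad\vev{G^2}\simeq v^4\xi^2(\ell^2+3).
\end{equation}
The remaining average obeys
\begin{equation}
\vev{G}^2\leq\vev{G(z)G(z')}\leq\vev{G^2}.
\end{equation}
The upper bound is the Cauchy--Schwarz inequality. For the lower bound, note that $D_{M_X}(z-z')$ has a positive Fourier transform. Hence $\vev{h(z)h(z')}\geq0$ for any real function $h$, and we take $h=G-\vev{G}$. Inserting these results in Eq.~(\ref{Kcontact}) gives Eq.~(\ref{K}).

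\end{document}
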